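\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ovl}{\overline}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\kk}{\Bbbk}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Artin functions of forms in many unknowns]{Artin functions of forms in many unknowns over power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O_N$ be the ring of power series in $N$ variables. Over an algebraically closed field, we prove that polynomial equations whose leading forms have large Birch rank have an Artin function bounded by $Ci^{1+\e}$. Here $\e$ tends to $0$ as the rank grows, and $C$ does not depend on the coefficients. We then show that Rond's affine bound for forms in two unknowns does not extend to forms whose only zero is the origin. Their Artin functions can exceed any given power of $i$ when $N=2$, and any given function when $N\geq3$.
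\end{abstract}

\maketitle

\section{Introduction}
This article concerns the distance from an approximate solution to the set of exact solutions, for polynomial equations over $\O_N=\kk[[T_1,\dots,T_N]]$. Let $f=(f_1,\dots,f_r)$ with $f_l\in\O_N[X_1,\dots,X_n]$. The Artin function of $f$ is the least function $\beta:\N\to\N$ such that, for all $x\in\O_N^n$,
$$f(x)\in\m^{\beta(i)+1}\ \Longrightarrow\ \exists\,\ovl x\in x+\m^{i+1}\ \text{ with }\ f(\ovl x)=0.$$
It exists by the strong approximation theorem \cite{Ar1,PP}, and Artin asked how fast it grows \cite{Ar2}. An affine bound amounts to a {\L}ojasiewicz inequality on the space of arcs ($N=1$) or of wedges ($N\geq2$). Greenberg proved such a bound for $N=1$ \cite{Gr}, and it was conjectured for all $N$ \cite{Sp}. Rond disproved the conjecture: $\beta$ is at least quadratic for $X^2-ZY^2$ if $N\geq2$ \cite{Ro1}, and for $X_1X_2-X_3X_4$ if $N\geq3$ \cite{Ro2}.

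On the other hand, Rond deduced from a diophantine inequality that every form in two unknowns has an affinely bounded Artin function \cite{Ro3}. Ito and Izumi extended this to other local domains \cite{II}. With more unknowns there are two natural situations in which to look for a similar result.

The first is that of equations with few singularities, such as nonsingular forms. Elkik \cite{El} and Dinh \cite{Di} obtained affine bounds for those approximate solutions at which the Jacobian ideal contains a fixed large ideal. Without such a restriction, the general bound known to us for an isolated singularity is doubly exponential, and is limited to $N=2$ \cite{Ro4}. We prove an almost linear bound in every dimension, under the hypothesis used by Birch \cite{Bi} in the circle method.

Suppose that $\deg f_l\leq d_l$, with $d_l\geq2$. Let $F_l\in\kk[X]$ be the reduction modulo $\m$ of the part of degree $d_l$ of $f_l$. The \emph{Birch rank} $\rho$ of $f$ is the codimension in $\kk^n$ of the cone
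$$\Sigma=\left\{\operatorname{rank}\left(\partial F_l/\partial X_b\right)<r\right\}.$$
Put
$$D=\sum_{l=1}^r(d_l-1),\qquad E=DN^2,\qquad G=9E,\qquad \kappa=(N+4^Nr)E^N.$$

\begin{theorem}\label{main}
Let $\kk$ be algebraically closed, of any characteristic. Assume that $\rho\geq2\kappa$, and set
$$\e=\frac{N\log G}{\log(\rho/\kappa)}.$$
Let $i\geq1$ and $c\geq 3G(GNi)^{1+\e}$ be integers. For every $x\in\O_N^n$ with $f(x)\in\m^c$, there exists $\ovl x\in x+\m^i$ with $f(\ovl x)=0$. Moreover $\ovl x$ can be chosen so that the $r\times r$ minors of the Jacobian matrix at $\ovl x$ generate an ideal containing $\m^{\lfloor c/3\rfloor}$.
\end{theorem}

No condition is imposed on the terms of lower degree, and the singularities need not be isolated.

The second situation is that of a form whose only zero in $\O_N^n$ is the origin. This is the setting of \cite[\S2]{Ro1}, from which \cite{Ro3} arose. An affine bound then reads $|P(x)|\geq K|x|^a$. The two counterexamples above have many zeros and do not decide whether this inequality holds. We show that it fails.

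\begin{theorem}\label{isolated}
Let $\kk$ be any field of characteristic different from $2$.
\begin{enumerate}
\item[(i)] Let $N\geq2$ and $e\geq2$. There is a form with coefficients in $\Z[T_1,T_2]$ whose only zero over $\O_N$ is the origin and whose Artin function satisfies $\beta(i)\geq\lfloor i/3e\rfloor^e$ for all $i$.
\item[(ii)] Let $N\geq3$ and let $\varphi:\N\to\N$ be any function. There is a form with coefficients in $\O_N$ whose only zero is the origin and whose Artin function satisfies $\beta(i)\geq\varphi(i)$ for all $i\geq72$. Its degree and its number of unknowns do not depend on $\varphi$.
\end{enumerate}
\end{theorem}

\subsection{Notation}
\begin{itemize}
\item $\m$ is the maximal ideal of $\O_N$, $\ord$ is the $\m$-adic order, and $|x|=\exp(-\ord x)$. The fraction field of $\O_N$ is $\K_N$.
\item A vector is said to lie in an ideal if all its coordinates do. Its order is the least order of its coordinates. The direct sum of $n$ copies of $\fa$ is written $\fa^{\oplus n}$.
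\item $f'(y)$ is the Jacobian matrix of $f$ at $y\in\O_N^n$, and $J(y)$ is the ideal generated by its $r\times r$ minors.
\item For an ideal $\fa$ of finite colength, $\lambda_j(\fa)=\dim_\kk\m^j/(\m^j\cap\fa)$. This number does not increase when $j$ or $\fa$ increases. It is zero exactly when $\m^j\subset\fa$.
\end{itemize}

\begin{remark}
Let $P$ be a form whose only zero is the origin. By \cite[Proposition 2.1]{Ro1}, its Artin function is affinely bounded if and only if there are $K>0$ and $a$ with
$$\max_j\left|z_j-\frac{x_j}{y}\right|\geq K|y|^a\qquad(x_j,y\in\O_N,\ y\neq0)$$
for all zeros $z$, with $|z_j|\leq1$, of the dehomogenizations of $P$ in the completion of $\K_N$. So Theorem \ref{isolated} says that the diophantine inequality of \cite{Ro3} does not extend from algebraic elements to varieties without rational points.
\end{remark}

\begin{remark}
We do not know whether $\e$ can be replaced by $0$ in Theorem \ref{main}. Nor do we know the least number of unknowns for which Theorem \ref{isolated} holds.
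\end{remark}

\section{Proof of the main theorem}
We do not try to correct $x$ itself. We consider the variety of all solutions modulo $\m^c$ that agree with $x$ modulo $\m^i$, and show that Newton's method applies at a general point of it. Comparing a lower bound from the number of equations with an upper bound for degenerate solutions is the principle of Musta\c{t}\u{a}'s study of jet schemes \cite{Mu}. Here the comparison is made at every order between $i$ and $c$.

We use three facts on the integral closure $\ovl I$ of an ideal $I\subset\O_N$; see \cite[Chapters 6, 8 and 13]{HS}.
\begin{itemize}
\item An element $a$ lies in $\ovl I$ if and only if $v(a)\geq v(I)$ for every discrete valuation $v$ of $\K_N$ centered on $\m$.
\item (Northcott--Rees) Since $\kk$ is infinite, $N$ general $\kk$-linear combinations of generators of $I$ generate an ideal with the same integral closure.
\item (Brian\c{c}on--Skoda, Lipman--Sathaye) We have $\ovl{I^N}\subset I$.
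\end{itemize}

\begin{lemma}\label{monomials}
Let $\fa$ and $\fq$ be ideals of finite colength.
\begin{enumerate}
\item[(a)] If $\fa^E\subset\fq$, then $\lambda_{E(j+N)}(\fq)\leq E^N\lambda_j(\fa)$.
\item[(b)] If $s\geq N$, then $\lambda_{8s}(\m^{4s}\fq^2)\leq4^N\lambda_s(\fq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the monomials by degree and then lexicographically. Let $\ini(\fa)$ be the ideal generated by the least monomials of the nonzero elements of $\fa$. Since $\ini(\fa+\m^j)=\ini(\fa)+\m^j$, the number $\lambda_j(\fa)$ counts the monomials of degree at least $j$ outside $\ini(\fa)$. Integer parts of exponents are taken coordinatewise.

(a) Let $T^\alpha\notin\ini(\fq)$ have degree at least $E(j+N)$, and put $\gamma=\lfloor\alpha/E\rfloor$. Then $T^\gamma$ has degree at least $j$. It is not in $\ini(\fa)$, because $T^{E\gamma}$ divides $T^\alpha$. Each $\gamma$ comes from at most $E^N$ exponents $\alpha$.

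(b) Let $T^\alpha\notin\ini(\m^{4s}\fq^2)$ have degree at least $8s$, and put $\gamma=\lfloor\alpha/4\rfloor$. Then $T^\gamma$ has degree at least $2s-N\geq s$. It is not in $\ini(\fq)$, because $T^{\alpha-2\gamma}\in\m^{4s}$. Each $\gamma$ comes from at most $4^N$ exponents $\alpha$.
\end{proof}

The Birch rank enters only through the next lemma.

\begin{lemma}\label{codim}
Let $\fq\supset\m^c$ be an ideal, let $1\leq j\leq c$ and let $y\in\O_N^n$. The closed subset
$$W=\left\{h\in(\m^j/\m^c)^{\oplus n}\ :\ J(y+h)^N\subset\fq\right\}$$
is empty or has codimension at least $\rho E^{-N}\lambda_{E(j+N)}(\fq)$.
\end{lemma}

\begin{proof}
Each $r\times r$ minor $\Delta$ of $f'$ has degree at most $D$ in $X$. Let $\Delta^+$ be its part of degree $D$. Modulo $\m$, the $\Delta^+$ are the minors that define $\Sigma$. Consider the closed cone
$$W^+=\left\{h\in(\m^j/\m^c)^{\oplus n}\ :\ \Delta^+(h)^N\in\fq\ \text{ for all }\Delta\right\}.$$
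The conditions $\Delta(y+h)^N\in\fq$ are polynomial equations of degree at most $DN$ in the coefficients of $h$. Their parts of degree $DN$ are the equations of $W^+$. The points at infinity of the projective closure of $W$ therefore lie in $\mathbb P(W^+)$, and $\dim W\leq\dim W^+$.

Let $\fa$ be the set of $a\in\O_N$ such that $DN\,v(a)\geq v(\fq)$ for every discrete valuation $v$ centered on $\m$. It is an ideal containing $\fq$, and $\fa^E\subset\ovl{\fq^N}\subset\fq$.

After a $\kk$-linear change of the unknowns, we may assume that $\kk^\rho\times0$ meets $\Sigma$ only at the origin. Let $h=(h_1,\dots,h_\rho,0,\dots,0)\neq0$ represent a point of $W^+$. Given $v$, choose a coordinate $h_b$ of least value. The residue of $h/h_b$ is a nonzero point over the residue field of $v$, with its last $n-\rho$ coordinates zero. By the Nullstellensatz, one of the minors defining $\Sigma$ is nonzero there. For this minor $v(\Delta^+(h))=Dv(h_b)$, and so $DN\,v(h_b)\geq v(\fq)$. Thus all coordinates of $h$ lie in $\fa$.

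Let $C$ be a vector space complement of $(\m^j\cap\fa)/\m^c$ in $\m^j/\m^c$. We have shown that $C^{\oplus\rho}\times0$ meets the cone $W^+$ only at the origin. Hence $W^+$ has codimension at least $\rho\lambda_j(\fa)$, and Lemma \ref{monomials}(a) finishes the proof.
\end{proof}

Now let $x$, $i$ and $c$ be as in Theorem \ref{main}. We regard $(\O_N/\m^c)^n$ as an affine space over $\kk$, and we identify ideals containing $\m^c$ with ideals of $\O_N/\m^c$. The conditions on ideals used below are conditions on ranks of matrices over $\kk$, so they define constructible sets. Put
$$Z=\left\{y\in(\O_N/\m^c)^n\ :\ y\equiv x\bmod\m^i,\ \ f(y)\equiv0\bmod\m^c\right\}.$$
This closed set contains $x$. Let $Z_0$ be one of its irreducible components.

Given $\kk$-linear combinations $q_1,\dots,q_N$ of the $r\times r$ minors of $f'$, set
$$\fq(y)=(q_1(y),\dots,q_N(y))+\m^c.$$
For each $y$, the facts recalled above show that a general $q=(q_1,\dots,q_N)$ satisfies
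\begin{equation}\label{red}
J(y)^N\subset\fq(y).
\end{equation}
The pairs $(y,q)$ with $y\in Z_0$ that satisfy (\ref{red}) thus form a dense constructible subset of an irreducible variety. So we can fix $q$ such that (\ref{red}) holds on a nonempty open subset $U$ of $Z_0$. We shrink $U$ so that it is open in $Z$ and all the functions $y\mapsto\lambda_j(\fq(y))$ are constant on it. Call their values $\lambda_j$; they are zero for $j\geq c$.

\begin{proposition}\label{decay}
For every integer $s\geq\max(i,N)$ we have $\rho\,\lambda_{Gs}\leq\kappa\,\lambda_s$.
\end{proposition}

\begin{proof}
We may assume that $Gs<c$. Put $j=4s$, so that $i\leq j$ and $2j<c$, and put $\ell=\dim_\kk\m^{2j}/\m^c$. All computations take place modulo $\m^c$. Fix $y^0\in U$ and define the vector spaces
$$S=\left\{h\in(\m^j/\m^c)^{\oplus n}\ :\ f'(y^0)h\in\m^{2j}\right\}\ \supset\ B=(\m^{2j}/\m^c)^{\oplus n}.$$
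Let $\Omega$ be the set of $y\in y^0+S$ that satisfy (\ref{red}) and $\lambda_a(\fq(y))=\lambda_a$ for all $a$. It contains $U'=U\cap(y^0+S)$. We prove three inequalities.

\medskip\noindent\textbf{Step 1.} By Taylor's formula, $f$ maps $y^0+S$ into $(\m^{2j}/\m^c)^{\oplus r}$. Thus $Z\cap(y^0+S)$ is defined in $y^0+S$ by $r\ell$ equations. As $U'$ is a nonempty open subset of it,
\begin{equation}\label{one}
\dim U'\geq\dim S-r\ell.
\end{equation}

\medskip\noindent\textbf{Step 2.} We claim that
\begin{equation}\label{two}
\dim\Omega\leq\dim S+N\lambda_{2j}-\rho E^{-N}\lambda_{E(2j+N)}.
\end{equation}
Let $y^1+B$ be a coset that meets $\Omega$. Consider the set $P$ of pairs $(y,u)$ such that
$$y\in\Omega\cap(y^1+B),\qquad u\in q(y^1)+(\m^{2j}/\m^c)^{\oplus N},\qquad(u_1,\dots,u_N)+\m^c=\fq(y).$$
For fixed $y$, the possible $u$ form an open subset of the affine space
$$q(y)+\left((\m^{2j}\cap\fq(y))/\m^c\right)^{\oplus N},$$
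and this subset contains $q(y)$. Hence
$$\dim P=\dim\left(\Omega\cap(y^1+B)\right)+N(\ell-\lambda_{2j}).$$
For fixed $u$ the ideal $\fq(y)$ is fixed, so (\ref{red}) and Lemma \ref{codim} bound the dimension of the set of possible $y$. Hence
$$\dim P\leq N\ell+\dim B-\rho E^{-N}\lambda_{E(2j+N)}.$$
Comparing the two, and letting the coset vary in a space of dimension $\dim S-\dim B$, we obtain (\ref{two}).

\medskip\noindent\textbf{Step 3.} Put $\mu=r\ell-4^Nr\lambda_s$. We claim that
\begin{equation}\label{three}
\dim U'\leq\dim\Omega-\mu.
\end{equation}
For $y\in\Omega$ let $L_y=S\cap(\m^j\fq(y))^{\oplus n}$. If $h\in L_y$, then $\fq(y+h)=\fq(y)$ by Nakayama's lemma, and $J(y+h)\subset J(y)+\m^c$. Therefore $y+h\in\Omega$ and $L_{y+h}=L_y$. So $\Omega$ is the disjoint union of the affine spaces $y+L_y$.

Let $y\in\Omega$, and let $w$ be a vector with $r$ coordinates, all in $\m^{2j}\cap(\m^j\fq(y)^2+\m^c)$. By Cramer's rule, $w=f'(y)h$ for some $h\in(\m^j\fq(y))^{\oplus n}$. Since $f'(y)\equiv f'(y^0)$ modulo $\m^j$, we have $f'(y^0)h\in\m^{2j}$, so $h\in L_y$. By Lemma \ref{monomials}(b), the restriction of $f'(y)$ to $L_y$ therefore has rank at least $\mu$ over $\kk$. This holds at every point of $\Omega$. Bounding dimension by that of the Zariski tangent space, we get
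$$\dim\left(Z\cap(y+L_y)\right)\leq\dim L_y-\mu.$$

Choose a constructible subset $U''\subset U'$, of the same dimension as $U'$, on which $\dim L_y$ has a constant value $\delta$. The set of pairs $(y,y')$ with $y\in U''$ and $y'\in y+L_y$ has dimension $\dim U'+\delta$. Its second projection takes values in $\Omega$. A nonempty fiber lies in $Z\cap(y'+L_{y'})$, and so has dimension at most $\delta-\mu$. This proves (\ref{three}).

\medskip
Combining (\ref{one}), (\ref{two}) and (\ref{three}), the terms $\dim S$ and $r\ell$ cancel, and we are left with
$$\rho E^{-N}\lambda_{E(8s+N)}\leq N\lambda_{8s}+4^Nr\lambda_s\leq(N+4^Nr)\lambda_s.$$
Since $E(8s+N)\leq Gs$, the proposition follows.
\end{proof}

\noindent\textbf{Conclusion.} Put $\theta=\kappa/\rho\leq1/2$ and $s=\max(i,N)\leq Ni$. There are at most $(Gs)^N$ monomials of degree less than $Gs$, so
$$\lambda_s\leq(Gs)^N+\lambda_{Gs}\leq(Gs)^N+\lambda_s/2.$$
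Thus $\lambda_s\leq2(Gs)^N$, and Proposition \ref{decay} gives $\lambda_{G^ps}\leq2\theta^p(Gs)^N$ for all $p\geq0$. Take
$$p=\left\lfloor\frac{N\log(Gs)}{\log(1/\theta)}\right\rfloor+2,\qquad\sigma=G^ps.$$
Then $\lambda_\sigma<1$, so $\lambda_\sigma=0$. Also $i\leq\sigma\leq G(Gs)^{1+\e}\leq c/3$.

Let $y\in\O_N^n$ represent a point of $U$. We have $\m^\sigma\subset J(y)+\m^c$, and hence $\m^\sigma\subset J(y)$ by Nakayama's lemma. Since $f(y)\in\m^c$, Cramer's rule gives $h\in\m^{c-\sigma}$ with $f'(y)h=-f(y)$. Then
$$f(y+h)\in\m^{2c-2\sigma}\subset\m^{c+1},$$
and $\m^\sigma\subset J(y+h)$ because $c-\sigma>\sigma$. Repeating this with $c+1,c+2,\dots$ in place of $c$, we obtain a sequence converging to a zero $\ovl x$ of $f$. It satisfies $\ovl x\equiv y$ modulo $\m^{2\sigma}$. Therefore $\ovl x\equiv x$ modulo $\m^i$ and $\m^\sigma\subset J(\ovl x)$.\qed

\section{Application to Artin functions over other local rings}
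The bound in Theorem \ref{main} ignores the terms of lower degree and the number of unknowns. It therefore passes to all quotients of $\O_N$ with the same constants.

\begin{theorem}\label{quotient}
Let $\kk$, $f$ and $\e$ be as in Theorem \ref{main}, and let $A=\O_N/I$ for any proper ideal $I$. For all $x\in A^n$, $i\geq1$ and $c\geq3G(GNi)^{1+\e}$,
$$f(x+\m^iA^n)\supset f(x)+\m^cA^r.$$
In particular the Artin function of $f$ over $A$ is at most $3G(GN(i+1))^{1+\e}$. Moreover $f$ has a zero in $A^n$ as soon as it has one modulo $\m^{c_0}$, where $c_0=\lceil3G(GN)^{1+\e}\rceil$.
\end{theorem}

\begin{example}
Let $P\in\O_N[X_1,\dots,X_n]$ be a form of degree $d\geq2$, prime to the characteristic, whose reduction modulo $\m$ is nonsingular. Then $\rho=n$. The Artin function of $P$ is polynomially bounded as soon as
$$n\geq2(N+4^N)N^{2N}(d-1)^N,$$
and for fixed $N$ and $d$ the exponent is $1+O(1/\log n)$. The same bound holds for $P(X)+Q(Y)$, where $Q$ is any polynomial of degree at most $d$ in other unknowns, whatever the Artin function of $Q$ may be.
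\end{example}

\begin{proof}[Proof of Theorem \ref{quotient}]
Let $I=(g_1,\dots,g_p)$. Lift $x$ to $\O_N^n$, and lift a given element of $\m^cA^r$ to a vector $w\in\m^c$. The polynomials
$$f_l(X)-f_l(x)-w_l+\sum_{a=1}^pg_aY_{l,a}\qquad(1\leq l\leq r)$$
have the same leading forms as $f$, since $d_l\geq2$. So they have the same Birch rank. Their values at $(x,0)$ lie in $\m^c$. Apply Theorem \ref{main} and reduce modulo $I$. The other assertions follow by taking $w=-f(x)$.
\end{proof}

\section{Forms with an isolated zero}
We now prove Theorem \ref{isolated}. In this section $\kk$ is any field of characteristic different from $2$, and $N\geq2$.

We start from the example of \cite{Ro1}: for odd $p$ the series $T_1^2+T_2^p$ is not a square, yet its square root has very good rational approximations when $p$ is large. We shall write homogeneous equations that allow all large powers of $T_2$ in a suitable sequence, but exclude their limit $0$ and every multiple of $T_1$.

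Put $\Lambda=\kk[[T_3,\dots,T_N]]$, so that $\O_N=\Lambda[[T_1,T_2]]$. For an integer $H\geq1$, let $v_H$ be the monomial valuation that is trivial on $\Lambda\setminus\{0\}$ and has $v_H(T_1)=H$ and $v_H(T_2)=1$. Its initial forms lie in $\Lambda[T_1,T_2]$. On $\O_N$ we have
\begin{equation}\label{izumi}
v_H\leq v_{2H}\leq2v_H.
\end{equation}
This is an elementary case of the comparison of valuations due to Izumi \cite{Iz}. Our construction forces equality in it.

A \emph{system} will mean a finite set of equations over $\O_N$ whose unknowns are divided into blocks, each equation being homogeneous in each block. A \emph{point} of the system is a solution in $\K_N$ in which no block is zero. An \emph{approximate point of height $h$ and precision $c$} is a choice of values in $\O_N$ such that the orders of the blocks have sum at most $h$ and all equations hold modulo $\m^c$.

\begin{lemma}\label{segre}
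To a system without points one can attach a form $P$ whose only zero is the origin, such that the Artin function of $P$ satisfies $\beta(h)\geq c$ whenever there is an approximate point of height $h$ and precision $c$. The coefficients of $P$ lie in the ring generated by $T_1$ and the coefficients of the system. Its degree and number of unknowns depend only on the sizes of the blocks and the list of multidegrees of the equations.
\end{lemma}

\begin{proof}
Choose $d\geq2$ at least as large as all the partial degrees. Multiply each equation by all the monomials that bring its multidegree to $(d,\dots,d)$. The results are forms of degree $d$ in the Segre coordinates. Add the quadratic equations of the Segre variety, multiplied by all monomials of degree $d-2$. We obtain forms $G_0,\dots,G_{p-1}$ of degree $d$ with no nontrivial common zero in $\K_N$.

Put $P=\sum_aT_1^aG_a^p$. At any point, the nonzero terms of this sum have distinct orders modulo $p$. So $P$ vanishes only at the origin. The Segre image $x$ of an approximate point satisfies $\ord x\leq h$ and $P(x)\in\m^c$. No zero of $P$ lies in $x+\m^{h+1}$, hence $\beta(h)\geq c$.
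\end{proof}

The next two lemmas express integrality by homogeneous equations. The first rests on the classical descent for four squares in a pencil. The second follows the idea of J.~Robinson \cite{Rb} of detecting a valuation with a quadratic form.

\begin{lemma}\label{integral}
Every nonzero solution in $\K_N^3$ of
\begin{equation}\label{quartic}
C^4=L^4+T_1A^4
\end{equation}
has $L\neq0$ and $A/L\in\O_N$. For every $a\in\O_N$ there is a solution in $\O_N^3$ with $L=1$ and $A=a$.
\end{lemma}

\begin{proof}
The last assertion is Hensel's lemma. For the first we work in the factorial ring $R'=\ovl\kk[[T_1^{1/4},T_2,\dots,T_N]]$, whose units are squares.

Suppose that $p,q\in R'$ are coprime and that $\alpha p+\gamma q$ is a square for four distinct $(\alpha:\gamma)\in\mathbb P^1(\ovl\kk)$. We claim that $p$ or $q$ is a unit. If not, take a counterexample $(p,q)$ of least order. After a linear change, the four squares are $p$, $q$, $p-q$ and $p-\omega^2q$, with $\omega\neq0,\pm1$. Write $p=p_1^2$ and $q=q_1^2$. The coprime elements $p_1\pm q_1$ have a square product, so they are squares, and likewise for $p_1\pm\omega q_1$. Then $(p_1,q_1)$ is a counterexample of half the order, which is absurd.

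Take a nonzero solution of (\ref{quartic}). We have $L\neq0$, because $T_1$ is not a fourth power in $\K_N$. We may assume that $A\neq0$. Scale $(L,T_1^{1/4}A,C)$ to a triple $(L',B',C')$ of elements of $R'$ with no common factor. They are pairwise coprime, and $B'^4=\prod_{\zeta^4=1}(C'-\zeta L')$. The four factors are pairwise coprime, hence are squares. So $L'$ or $C'$ is a unit.

If $L'$ were not a unit, then $C'$ and $B'$ would be units, and so would $T_1A^4/C^4$. This is impossible, as its $T_1$-adic valuation is $1$ modulo $4$. Thus $L'$ is a unit and $T_1(A/L)^4\in R'\cap\K_N$. This intersection is $\O_N$ by faithful flatness. Since $\O_N$ is factorial, $A/L\in\O_N$.
\end{proof}

\begin{lemma}\label{test}
For $U,V\in\O_N$, consider the equation
\begin{equation}\label{quadric}
A^2+T_2B^2=X^2-V(U+V)Y^2.
\end{equation}
\begin{enumerate}
\item[(a)] Suppose that $v_H(V(U+V))$ is even and that the $v_H$-initial form of $V(U+V)$ is not a square in the fraction field of $\Lambda[T_1,T_2]$. Then every nonzero solution in $\K_N^4$ has $A\neq0$ and $v_H(B/A)\geq0$.
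\item[(b)] For every $m\geq1$ there is a solution in $\O_N^4$ with $A=U^m$ and $B=V^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The initial forms of the two terms on the right cannot cancel. So the right side has even valuation unless $X=Y=0$. The left side has valuation $\min(2v_H(A),\,2v_H(B)+1)$. Both sides are therefore nonzero, and $2v_H(A)<2v_H(B)+1$.

(b) By Hensel's lemma, $(W^2-1)^{2m}+T_2$ is uniquely a product of two monic polynomials in $\kk[[T_2]][W]$ that reduce to $(W-1)^{2m}$ and $(W+1)^{2m}$. By uniqueness they have the form $Q(W)$ and $Q(-W)$. Put $z=W^2-1$ and write $Q=Q_0(z)+WQ_1(z)$, with $\deg Q_0\leq m$ and $\deg Q_1\leq m-1$. Then
$$z^{2m}+T_2=Q_0(z)^2-(1+z)Q_1(z)^2.$$
Homogenizing this identity in degree $2m$, with $z=U/V$, gives the solution.
\end{proof}

We adopt two conventions. An \emph{integral unknown} $a$ stands for the quotient $A/L$ in a new block $(L,A,C)$ subject to (\ref{quartic}). It can be given any value in $\O_N$ without adding to the height. The notation $p\in\mathcal V(U,V)$ means that $p$ stands for $B/A$ in a new block $(A,B,X,Y)$ subject to (\ref{quadric}). Here $U$ and $V$ may be polynomials in integral unknowns introduced earlier. Equations between such quotients are made homogeneous by clearing denominators.

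Let $g$ be a polynomial in earlier integral unknowns. We define $\mathcal S(g)$ to consist of two integral unknowns $a$ and $s$, together with the conditions
$$p\in\mathcal V(T_1,g),\qquad q\in\mathcal V(g^2,T_1),\qquad pqs=1,\qquad a=ps^2.$$
Call an element of $\O_N$ \emph{pure of level $H$} if its $v_H$-initial form is $\gamma T_2^H$, with $\gamma\in\Lambda\setminus\{0\}$. A pure element is not divisible by $T_1$.

\begin{lemma}\label{rigid}
Let $g\in\O_N$ be pure of level $H$.
\begin{enumerate}
\item[(a)] At every point of $\mathcal S(g)$, the element $ag^2$ is pure, and the $v_H$-initial form of $s$ is $\gamma T_1^m$ for some $m\geq0$ and $\gamma\in\Lambda\setminus\{0\}$.
\item[(b)] For every $m\geq1$, the system $\mathcal S(g)$ has an exact solution in $\O_N$ of height $3m$, with $s=T_1^m$ and $a=g^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\gamma_0T_2^H$ be the $v_H$-initial form of $g$. It is also its $v_{2H}$-initial form. The $v_H$-initial form of $g(T_1+g)$ and the $v_{2H}$-initial form of $T_1(g^2+T_1)$ are
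$$\gamma_0T_2^H(T_1+\gamma_0T_2^H)\qquad\text{and}\qquad T_1(T_1+\gamma_0^2T_2^{2H}).$$
They have even weights and are not squares. By Lemma \ref{test}(a), the quotients $p$ and $q$ are well defined, with $v_H(p)\geq0$ and $v_{2H}(q)\geq0$.

Since $pqs=1$, the elements $a,s\in\O_N$ are nonzero, and $p=a/s^2$, $q=s/a$. With (\ref{izumi}) this gives
$$v_{2H}(a)\leq v_{2H}(s)\leq2v_H(s)\leq v_H(a)\leq v_{2H}(a).$$
All these numbers thus have the same value $H'$.

The equality $v_{2H}(s)=2v_H(s)$ shows that no monomial of the $v_H$-initial form of $s$ involves $T_2$. The equality $v_H(a)=v_{2H}(a)$ shows that no monomial of the $v_{2H}$-initial form of $a$ involves $T_1$. So the $v_{2H}$-initial form of $ag^2$ is $T_2^{H'+2H}$ times a nonzero element of $\Lambda$. It remains the initial form when the weight of $T_1$ is raised to $H'+2H$. Hence $ag^2$ is pure of level $H'+2H$.

(b) By Lemma \ref{test}(b), we can take $(A,B)=(T_1^{2m},g^{2m})$ in the block of $p$, and $(A,B)=(g^{2m},T_1^m)$ in the block of $q$. These blocks have orders at most $2m$ and $m$.
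\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}(i)]
Put $g_0=T_2$, which is pure of level $1$. For $l=0,\dots,e-2$, adjoin a copy of $\mathcal S(g_l)$ with unknowns $a_l$ and $s_l$, and put $g_{l+1}=a_lg_l^2$. Finally adjoin a block $(X,Y)$ with the equation
\begin{equation}\label{pell}
X^2=zY^2,\qquad\text{where }z=T_1^2+T_2g_{e-1}^2.
\end{equation}
All coefficients lie in $\Z[T_1,T_2]$.

Suppose that this system has a point. By Lemma \ref{rigid}(a) and induction, every $g_l$ is pure. So $z$ modulo $T_1$ is nonzero and has odd $T_2$-adic valuation. But (\ref{pell}) makes $z$ a square in $\K_N$, hence in $\O_N$. This contradiction shows that there is no point.

For $m\geq1$, use the solutions of Lemma \ref{rigid}(b), which give $g_l=T_2^{(2m+2)^l}$. Define $X,Y\in\O_N$ by $X+Y\sqrt z=(T_1+\sqrt z)^m$. Then
$$X^2-zY^2=(-T_2g_{e-1}^2)^m\in\m^{m^e}.$$
Moreover $X\equiv2^{m-1}T_1^m$ modulo $T_2$, so $\ord X\leq m$. This is an approximate point of height $3em$ and precision $m^e$. Lemma \ref{segre} gives a form with $\beta(3em)\geq m^e$ for all $m$. Since $\beta$ is nondecreasing, (i) follows.
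\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}(ii)]
We may assume that $\varphi$ is nondecreasing. Choose powers of two $n_1=2,\ n_2,\ n_3,\dots$ such that
$$n_{\nu+1}\geq n_\nu^2\qquad\text{and}\qquad n_{\nu+2}\geq2\varphi(36n_{\nu+1}).$$
The cyclotomic polynomials of orders $2n_\nu$ and $3n_\nu$ are
$$\Phi_\nu(z)=1+z^{n_\nu},\qquad\Psi_\nu(z)=1-z^{n_\nu/2}+z^{n_\nu}.$$
In the manner of Liouville, define two elements of $\kk[[T_3]]$:
$$u=\prod_{\nu\text{ odd}}\frac{\Phi_\nu(T_3)}{\Psi_\nu(T_3)},\qquad u'=\prod_{\nu\text{ even}}\frac{\Phi_\nu(T_3)}{\Psi_\nu(T_3)}.$$
The partial product ending at the index $\nu$ has numerator and denominator of the same degree, at most $2n_\nu$. It differs from the full product by a series of order exactly $n_{\nu+2}/2$. If the full product were rational, this nonzero difference would have order at most $2n_\nu+O(1)$. Hence $u,u'\notin\kk(T_3)$.

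Take the system $\mathcal S(T_2)$, with its unknown $s$. Take a second copy with the roles of $T_1$ and $T_2$ exchanged, and call the corresponding unknown $s'$. Adjoin integral unknowns $b$ and $b'$, and impose
\begin{gather*}
T_1\mid s,\qquad T_1-T_2\mid s-s',\qquad b\mid s-s',\qquad b'\mid s-s',\qquad T_2\mid b-b',\\
T_2-T_3T_1\mid(b-ub')(b-u'b').
\end{gather*}
Each divisibility is written as an equation with one more integral unknown.

Suppose that this system has a point. We take initial forms with respect to $v_1$, which is symmetric in $T_1$ and $T_2$. By Lemma \ref{rigid}(a), those of $s$ and $s'$ are $\gamma T_1^m$ and $\gamma'T_2^{m'}$, and $m\geq1$ because $T_1\mid s$. Setting $T_2=T_1$ gives $m=m'$ and $\gamma=\gamma'$. So the initial forms of $b$ and $b'$ divide $\gamma(T_1^m-T_2^m)$.

The field $\kk$ is algebraically closed in the fraction field of $\Lambda$. These initial forms can therefore be written $\eta B$ and $\eta'B'$, where $\eta,\eta'\in\Lambda\setminus\{0\}$ and $B,B'\in\kk[T_1,T_2]$ are forms with $B(1,0)=B'(1,0)=1$. Setting $T_2=0$ gives $\deg B=\deg B'$ and $\eta=\eta'$. Now set $T_2=T_3T_1$. One of $b-ub'$ and $b-u'b'$ becomes zero in the domain $\Lambda[[T_1]]$. Looking at the coefficient of $T_1^{\deg B}$, we find that $u$ or $u'$ equals $B(1,T_3)/B'(1,T_3)$. This is a contradiction, so there is no point.

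Fix $\nu$ and put $m=6n_\nu$. By Lemma \ref{rigid}(b) we can take $s=T_1^m$ and $s'=T_2^m$, with total height $6m$. Let $b$ and $b'$ be the binary forms obtained by homogenizing, with $z=T_2/T_1$, the products $\prod\Phi_\mu$ and $\prod\Psi_\mu$ over the indices $\mu\leq\nu$ of the same parity as $\nu$. Each product consists of distinct cyclotomic polynomials whose orders divide $m$. So $b$ and $b'$ divide $T_1^m-T_2^m$ in $\Z[T_1,T_2]$. They have the same degree and agree modulo $T_2$.

All conditions but the last therefore hold exactly. The remainder of $(b-ub')(b-u'b')$ on division by $T_2-T_3T_1$ is its value at $T_2=T_3T_1$, which is divisible by $T_3^{n_{\nu+2}/2}$. We have found an approximate point of height $36n_\nu$ and precision $n_{\nu+2}/2$.

Let $\beta$ be the Artin function of the form given by Lemma \ref{segre}. For $36n_\nu\leq i\leq36n_{\nu+1}$ we get
$$\beta(i)\geq n_{\nu+2}/2\geq\varphi(36n_{\nu+1})\geq\varphi(i).$$
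These intervals cover all $i\geq72$. The system depends on $\varphi$ only through the coefficients $u$ and $u'$, which proves the last assertion.
\end{proof}

\end{document}
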